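\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

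\title{Martingale solutions of the Navier--Stokes equations\\
with pure jump noise: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Kosmala, Motyl and
Razafimandimby on the existence of martingale solutions to the Navier--Stokes
equations in $\R^2$ and $\R^3$ driven by a compensated Poisson random measure.
The proof has two parts. First, a linear time-stepping scheme yields
approximate solutions with an energy bound and a bound on time translations.
Second, we pass to the limit in the joint laws of the sample point and the
approximate solution. The limit space then carries the original noise, so no
representation theorem is required. The noise coefficient needs only second
moments, and its weak continuity is needed only along constant paths.
\end{abstract}

\section{Introduction}

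Let $d\in\{2,3\}$ and $T>0$. The subject of this note is the system
\begin{equation}\label{eq:NS}
\begin{cases}
\ud u+\bigl(-\Delta u+(u\cdot\nabla)u+\nabla p\bigr)\,\ud t
   =f\,\ud t+\int_Y F(t,u(t-),y)\,\tilde\eta(\ud t,\ud y),\\
\operatorname{div}u=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $p$ on $[0,T]\times\R^d$. Here $\tilde\eta$
is a compensated Poisson random measure with intensity $\ud t\,\nu(\ud y)$.

For Gaussian noise the existence theory goes back to Bensoussan and Temam
\cite{BT}. Martingale solutions were constructed by compactness in bounded
domains in \cite{Ben,FG}, and in unbounded ones in \cite{MR,BM}. The recent
paper \cite{BN} follows \cite{MR} in working on a canonical path space,
without almost sure representations.

For jump noise in unbounded domains, the a priori estimates and the tightness
of Galerkin approximations are due to Motyl \cite{Mot}. The delicate step is
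to identify the stochastic integral in the limit. Brze\'zniak, Kosmala, Motyl
and Razafimandimby \cite{BKMR} took up this step because of doubts about a
strengthened Skorokhod theorem, \cite[Theorem C.1(iii)]{BHR}. They apply the
Jakubowski--Skorokhod theorem to the velocities, show that the limit
martingale is purely discontinuous, compute the compensator of its jump
measure, and recover a Poisson random measure from a representation theorem
adapted from \cite{KX}. More recently Hausenblas, Panda and Kumar \cite{HPK}
have rebuilt the random measure from the jumps of the paths, for locally
monotone equations whose jump coefficient is injective in the mark.

Our aim is to prove the main result of \cite{BKMR} without ever having to
recover the noise. We take the weak limit of the laws of the pairs
$(\omega,u_n(\omega))$, where $u_n$ are approximate solutions. The Poisson
random measure is a function of $\omega$, so it is present in the limit. The
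rest is done by one operator, which replaces a path on each cell of a grid by
its average over the preceding cell. Applied to the velocity, it reduces the
continuity of the non-linear terms to a statement about constant paths.
Applied to the integrand, and followed by a finite rank projection, it turns
the stochastic integral into a finite sum that is continuous in the path for
fixed $\omega$. We use no Skorokhod topology or representation, no martingale
representation, no It\^o formula, no Burkholder inequality and no existence
theorem for stochastic differential equations. The result,
Theorem~\ref{thm:main}, needs fewer hypotheses than the one in \cite{BKMR}.

The individual devices are known, and our contribution is the way they are
combined. Keeping the noise on a product extension by means of stable
convergence is the method of Jacod and M\'emin \cite{JM1,JM2}; see \cite{JKR}
for stochastic evolution inclusions. Passing to the limit in a stochastic
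integral by a non-anticipating regularisation of the integrand appears in
\cite{Ben} and \cite[Lemma 2.1]{DGT}; for jump noise see \cite{NTT}, and the
shifted dyadic averages in \cite{HPK}. The semi-implicit scheme is classical
\cite[Chapter III]{Tem}; time discretisation is used with Wiener noise in
\cite{BCP} and with L\'evy noise in \cite{Maj}. Estimating time translations
by testing the equation with the increment is also classical
\cite{AKM,Ben}.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:statement}
states the result. The approximations are studied in
Section~\ref{sec:approx}, and the limit is taken in Section~\ref{sec:exist}.

\subsection*{Notation}
We write $L^p(E)$ for $L^p(0,T;E)$ and $L^1$ for $L^1(0,T;\R)$. Functions on
$[0,T]$ are extended by zero to negative times. Weak convergence is denoted by
$\rightharpoonup$. Constants $C$ depend only on the data, and constants
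$C_\phi$ also on a test function $\phi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson random measures}

Let $\nu$ be a $\sigma$-finite measure on a measurable space $Y$, and let
$\eta$ be a Poisson random measure on $\R_+\times Y$ with intensity
$\mathrm{Leb}\otimes\nu$. Put $\tilde\eta=\eta-\mathrm{Leb}\otimes\nu$, and
let $\cN_t$ be the $\sigma$-field generated by the restriction of $\eta$ to
$(t,\infty)\times Y$. We say that $\eta$ is \emph{Poisson with respect to} a
filtration $(\cG_t)$ if, for every $t$, its restriction to $[0,t]\times Y$ is
$\cG_t$-measurable and $\cN_t$ is independent of $\cG_t$. This property passes
to the usual augmentation of $(\cG_t)$, because $\cN_t$ is generated by the
$\pi$-system $\bigcup_{s>t}\cN_s$.

We recall the It\^o integral \cite{IW,Met}. If $g$ is predictable with values
in a separable Hilbert space and
$\E\int_0^T\int_Y|g|^2\,\ud\nu\,\ud s<\infty$, then
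$I(g)(t)=\int_0^t\int_Y g\,\ud\tilde\eta$ is a c\`adl\`ag martingale, and so
is $|I(g)(t)|^2-\int_0^t\int_Y|g|^2\,\ud\nu\,\ud s$. Put
\[
\cL=L^2([0,T]\times Y,\mathrm{Leb}\otimes\nu)=L^2(0,T;L^2(\nu)).
\]
For real-valued $g$ as above and $\eps>0$ we have
\begin{equation}\label{eq:small}
\E\bigl[1\wedge\|I(g)\|_{L^1}\bigr]\le T\eps+\PP(\|g\|_{\cL}\ge\eps).
\end{equation}
To see this, stop $I(g)$ when $\int_0^t\int_Y g^2\,\ud\nu\,\ud s$ reaches
$\eps^2$. The stopped process has second moment at most $\eps^2$ at each time,
and it equals $I(g)$ on the event $\{\|g\|_\cL<\eps\}$.

\subsection{The Stokes operator and the non-linear map}

Let $\cV$ be the space of smooth, compactly supported, divergence free vector
fields on $\R^d$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We
write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and
$\|v\|^2=|v|^2+|\nabla v|^2$. As usual $V\subset H\subset V'$, with duality
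$\langle\cdot,\cdot\rangle$. For $u,w,v\in V$ put
\[
\langle\cA w,v\rangle=(\nabla w,\nabla v),\qquad
\langle B(u,w),v\rangle=\int_{\R^d}(u\cdot\nabla w)\cdot v,\qquad
B(u)=B(u,u).
\]
The embedding $H^1\subset L^4$ and integration by parts give
\begin{equation}\label{eq:B}
|B(u,w)|_{V'}\le C\|u\|\,\|w\|,\qquad
\langle B(u,w),v\rangle=-\langle B(u,v),w\rangle .
\end{equation}
In particular $\langle B(u,w),w\rangle=0$. If $\phi\in\cV$ is supported in a
ball $O$, then moving the derivatives onto $\phi$ gives
\begin{equation}\label{eq:local}
|\langle\cA w,\phi\rangle|\le C_\phi|w|_{L^2(O)},\qquad
|\langle B(u,w),\phi\rangle|\le C_\phi|u|_{L^2(O)}|w|_{L^2(O)} .
\end{equation}

\subsection{Delayed averages}

Let $E$ be a separable Hilbert space, $m\ge1$ and $\delta=2^{-m}T$. For
$x\in L^2(E)$ define
\[
S_mx(t)=\frac1\delta\int_{(j-1)\delta}^{j\delta}x(s)\,\ud s,\qquad
t\in(j\delta,(j+1)\delta],\quad 0\le j<2^m .
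\]
Then $S_m$ is a linear contraction of $L^2(E)$, and
\begin{equation}\label{eq:S}
|x(t)-S_mx(t)|_E\le\frac1\delta\int_0^{2\delta}|x(t)-x(t-h)|_E\,\ud h .
\end{equation}
Hence $S_mx\to x$ in $L^2(E)$, by continuity of translations, and almost
everywhere, by the Lebesgue differentiation theorem.

\subsection{Stable convergence}

The following form of the Prokhorov theorem is a special case of the results
of \cite{JM1}. We include its proof.

\begin{lemma}\label{lem:stable}
Let $\Omega$ and $Z$ be Polish spaces, $\PP$ a completed Borel probability on
$\Omega$, and $z_n\colon\Omega\to Z$ random variables with tight laws. Then
there is a completed Borel probability $\Pb$ on $\Omega\times Z$, with first
marginal $\PP$, such that along a subsequence
\begin{equation}\label{eq:stable}
\int_\Omega\Phi(\omega,z_n(\omega))\,\PP(\ud\omega)\to
\int_{\Omega\times Z}\Phi\,\ud\Pb
\end{equation}
for every bounded $\Phi(\omega,z)$ that is measurable in $\omega$ and
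continuous in $z$.
\end{lemma}

\begin{proof}
The laws of $(\omega,z_n(\omega))$ are tight. Let $\Pb$ be the weak limit of a
subsequence. Let $|\Phi|\le1$ and $\eps>0$, and choose a compact $Z'\subset Z$
with $\PP(z_n\notin Z')\le\eps$ for all $n$. By the Lusin theorem, the
measurable map $\omega\mapsto\Phi(\omega,\cdot)\in C(Z')$ is continuous on a
compact set $\Omega'$ with $\PP(\Omega')\ge1-\eps$. By the Tietze theorem,
$\Phi$ agrees on $\Omega'\times Z'$ with a continuous function on
$\Omega\times Z$ bounded by $1$. This compact set has measure at least
$1-2\eps$ under each of the laws, hence under $\Pb$. So the two sides of
\eqref{eq:stable} differ by at most $8\eps$ in the limit.
\end{proof}

\section{Statement of the problem}\label{sec:statement}

\subsection{Assumptions}

\begin{description}
\item[(A)] $u_0\in H$ and $f\in L^2(V')$.
\item[(P)] $Y$ is a standard measurable space and $\nu$ is $\sigma$-finite.
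\item[(F1)] $F\colon[0,T]\times H\times Y\to H$ is measurable, and there is
$L>0$ such that for all $t\in[0,T]$ and $v,w\in H$
\begin{gather*}
\int_Y|F(t,v,y)|^2\,\nu(\ud y)\le L(1+|v|^2),\\
\int_Y|F(t,v,y)-F(t,w,y)|^2\,\nu(\ud y)\le L|v-w|^2 .
\end{gather*}
\item[(F2)] If $\phi\in\cV$ and $v_k\rightharpoonup v$ in $V$, then
$(F(\cdot,v_k,\cdot),\phi)\to(F(\cdot,v,\cdot),\phi)$ in $\cL$.
\end{description}

\subsection{Definition and the main result}

\begin{definition}\label{def:sol}
A \emph{martingale solution} of \eqref{eq:NS} consists of
\begin{itemize}
\item a complete probability space with a filtration satisfying the usual
conditions;
\item a random measure $\eta$ that is Poisson with respect to this filtration,
with intensity $\mathrm{Leb}\otimes\nu$;
\item an adapted $H$-valued process $u$ whose paths are c\`adl\`ag for the
weak topology of $H$ and belong to $L^2(V)$,
\end{itemize}
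such that almost surely, for all $t\in[0,T]$ and $v\in V$,
\begin{equation}\label{eq:sol}
\begin{aligned}
(u(t),v)={}&(u_0,v)+\int_0^t\langle f(s)-\cA u(s)-B(u(s)),v\rangle\,\ud s\\
&+\int_0^t\int_Y(F(s,u(s-),y),v)\,\tilde\eta(\ud s,\ud y).
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}
This is \cite[Definition 3.9]{BKMR}, except that there $u$ is called
predictable. That word has to refer to $u(\cdot-)$, and the process
constructed in \cite{BKMR} is likewise adapted and c\`adl\`ag. Indeed, if the
c\`adl\`ag process $u$ were itself predictable, the last term of
\eqref{eq:sol} would be a predictable martingale, hence continuous. This fails
already when $\nu$ is finite and non-zero and $F$ is a non-zero constant.
Since that term has no fixed times of discontinuity, $u(\cdot-)$ is a
predictable modification of $u$, and it satisfies \eqref{eq:sol} almost surely
for each $t$.
\end{remark}

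\begin{theorem}\label{thm:main}
Under {\rm(A)}, {\rm(P)}, {\rm(F1)} and {\rm(F2)}, problem \eqref{eq:NS} has a
martingale solution for which $\int_0^T\|u(t)\|^2\,\ud t$ has finite
expectation.
\end{theorem}

\begin{corollary}[{\cite[Theorem 3.11]{BKMR}}]
Problem \eqref{eq:NS} has a martingale solution under Assumptions A.1, P.1 and
F.1--F.5 of \cite{BKMR}.
\end{corollary}

\begin{proof}
Assumption A.1 is (A) with $f\in L^{4+\gamma}(V')$ for some $\gamma>0$,
Assumption P.1 is (P), and Assumption F.2 is (F1). Assumption F.3 says that
for $\phi\in\cV$ the map $x\mapsto(F(\cdot,x(\cdot),\cdot),\phi)\in\cL$ is
continuous on
\[
L^2_w(0,T;V)\cap L^2(0,T;H_{\mathrm{loc}})\cap\mathbb{D}([0,T];U')
\cap\mathbb{D}([0,T];H_w),
\]
endowed with the supremum of the four topologies. Here $w$ indicates the weak
topology, $\mathbb D$ is the Skorokhod space, and $U'$ is a Hilbert space in
which $H$ is compactly embedded. If $v_k\rightharpoonup v$ in $V$, then
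$v_k\to v$ weakly in $H$, strongly in $U'$, and strongly in $L^2$ of every
ball by the Rellich theorem. So the constant paths $v_k$ converge to the
constant path $v$ in all four topologies, and (F2) follows. Assumptions F.1,
F.4 and F.5 are not needed.
\end{proof}

\section{Time-discrete approximation}\label{sec:approx}

The standard construction \cite[Theorem I.8.1]{IW} builds $\eta$ from
countably many independent random variables with values in $\mathbb N$ or in
$\R_+\times Y$. By (P) we may therefore realise $\eta$ on a Polish space
$\Omega$ with a completed Borel probability $\PP$. Let $(\cF_t)$ be the usual
augmentation of its natural filtration. Put $X=L^2(V)$.

\subsection{The scheme}

Consider $n$ so large that $\tau=2^{-n}T\le1/4$, and put $t_j=j\tau$. By
density, repeating terms of an approximating sequence if necessary, choose
$v_n\in V$ with $v_n\to u_0$ in $H$ and $\tau\|v_n\|^2\le1$. Set $u^0=v_n$
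and, for $0\le j\le2^n-2$, define $u^{j+1}\in V$ by the linear equation
\begin{equation}\label{eq:scheme}
u^{j+1}+\tau\cA u^{j+1}+\tau B(u^j,u^{j+1})
=u^j+\xi_j+\int_{t_j}^{t_{j+1}}f(s)\,\ud s\quad\text{in }V',
\end{equation}
where $\xi_j=\int_{t_j}^{t_{j+1}}\int_YF(s,u^j,y)\,\tilde\eta(\ud s,\ud y)$.

By \eqref{eq:B}, the operator $w\mapsto w+\tau\cA w+\tau B(u^j,w)$ from $V$ to
$V'$ is bounded, and its pairing with $w$ is at least $\tau\|w\|^2$. It is
invertible by the Lax--Milgram lemma. It depends continuously on $u^j\in V$ in
the operator norm, hence so does its inverse. Pair \eqref{eq:scheme} with
$2u^{j+1}$ and use $\langle B(u^j,u^{j+1}),u^{j+1}\rangle=0$ and the
inequality $2ab\le a^2+b^2$. This gives
\begin{equation}\label{eq:step}
(1-2\tau)|u^{j+1}|^2+\tau\|u^{j+1}\|^2
\le|u^j+\xi_j|^2+\int_{t_j}^{t_{j+1}}|f(s)|_{V'}^2\,\ud s .
\end{equation}
By induction, every $u^j$ is well defined, $\cF_{t_j}$-measurable and square
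integrable in $V$.

For $t\in(t_j,t_{j+1}]$, $0\le j<2^n$, put $u_n(t)=u^j$ and $\kappa(t)=t_j$.
The process $u_n$ is predictable. With $u_n^+=u_n(\cdot+\tau)$ and
\[
a_n=f-\cA u_n^+-B(u_n,u_n^+)\ \text{ on }(0,T-\tau],\qquad
M_n(t)=\int_0^t\int_YF(s,u_n(s),y)\,\tilde\eta(\ud s,\ud y),
\]
summation of \eqref{eq:scheme} yields
\begin{equation}\label{eq:sum}
u_n(t)=v_n+\int_0^{\kappa(t)}a_n(s)\,\ud s+M_n(\kappa(t)),\qquad t\in(0,T].
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{lem:est}
There is a constant $C$ such that, for all $n$ and all $h\in(0,T]$,
\begin{gather}
\sup_{t}\E|u_n(t)|^2+\E\|u_n\|_X^2+\E\|u_n\|_{L^\infty(H)}\le C,
\label{eq:energy}\\
\E\|u_n-u_n(\cdot-h)\|_{L^2(H)}\le Ch^{1/4}.\label{eq:trans}
\end{gather}
\end{lemma}

\begin{proof}
The It\^o isometry and (F1) give
$\E[|u^j+\xi_j|^2\mid\cF_{t_j}]\le|u^j|^2+L\tau(1+|u^j|^2)$. Put
$q=(1+L\tau)/(1-2\tau)$, so that $1\le q\le e^{(L+4)\tau}$. By
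\eqref{eq:step},
\[
\E\bigl[1+|u^{j+1}|^2+\tau\|u^{j+1}\|^2\bigm|\cF_{t_j}\bigr]
\le q(1+|u^j|^2)+2\int_{t_j}^{t_{j+1}}|f|_{V'}^2\,\ud s .
\]
Therefore
\[
W_j=q^{-j}(1+|u^j|^2)+\sum_{i=1}^jq^{-i}\tau\|u^i\|^2
+2\int_{t_j}^T|f|_{V'}^2\,\ud s,\qquad 0\le j<2^n,
\]
is a non-negative supermartingale. Moreover $W_0\le C$ and
$q^{-j}\ge e^{-(L+4)T}$. Since $\tau\|u^0\|^2\le1$, the inequality
$\E W_j\le W_0$ bounds the first two terms of \eqref{eq:energy}. The maximal
inequality $\PP(\max_jW_j\ge\lambda)\le W_0/\lambda$ gives
$\PP(\max_j|u^j|\ge\lambda)\le C\lambda^{-2}$, which bounds the third.

For $t\in(h,T]$ put $D(t)=u_n(t)-u_n(t-h)$ and
$\mu(t)=M_n(\kappa(t))-M_n(\kappa(t-h))$. Subtract \eqref{eq:sum} at the times
$t$ and $t-h$, and pair the result with $D(t)\in V$. We obtain
\begin{equation}\label{eq:incr}
|D(t)|^2\le2\|D(t)\|\int_{\kappa(t-h)}^{\kappa(t)}|a_n(s)|_{V'}\,\ud s
+|\mu(t)|^2 .
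\end{equation}
For fixed $s$, the set $J_s=\{t\in(h,T]:\kappa(t-h)<s\le\kappa(t)\}$ lies in
$(\bar s,\bar s+h]$, where $\bar s$ is the first grid point $\ge s$. So $J_s$
has measure at most $h$, and
$\int_{J_s}\|D(t)\|\,\ud t\le2h^{1/2}\|u_n\|_X$. Also
$\int_0^{T-\tau}|a_n|_{V'}\,\ud s\le C(1+\|u_n\|_X^2)$ by \eqref{eq:B}.
Integrating \eqref{eq:incr} and using the Fubini theorem, we find
\[
\|u_n-u_n(\cdot-h)\|_{L^2(H)}^2\le Ch^{1/2}(1+\|u_n\|_X)^3
+\int_h^T|\mu(t)|^2\,\ud t+\int_0^h|u_n(t)|^2\,\ud t .
\]
By the isometry and \eqref{eq:energy},
$\E|\mu(t)|^2\le C(\kappa(t)-\kappa(t-h))$. Hence, by the bound on the measure
of $J_s$ and by \eqref{eq:energy}, the last two integrals have expectation at
most $Ch$. Now take square roots and then expectations. As
$\E(1+\|u_n\|_X)^{3/2}\le C$, we arrive at \eqref{eq:trans}.
\end{proof}

For $\phi\in\cV$ and $x\in X$ define $\Lambda_\phi(x)\in L^1$ and
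$G_\phi(x)\in\cL$ by
\begin{align*}
\Lambda_\phi(x)(t)&=(x(t)-u_0,\phi)
+\int_0^t\langle\cA x(s)+B(x(s))-f(s),\phi\rangle\,\ud s,\\
G_\phi(x)(t,y)&=(F(t,x(t),y),\phi).
\end{align*}
The equation that we want to solve reads $\Lambda_\phi(x)=I(G_\phi(x))$. The
scheme satisfies it asymptotically.

\begin{lemma}\label{lem:cons}
For every $\phi\in\cV$, $\|\Lambda_\phi(u_n)-I(G_\phi(u_n))\|_{L^1}\to0$ in
probability.
\end{lemma}

\begin{proof}
We have $I(G_\phi(u_n))=(M_n,\phi)$. By \eqref{eq:sum}, the value of the
difference at time $t$ is
\begin{align*}
&(v_n-u_0,\phi)
+\int_0^{\kappa(t)}\langle\cA(u_n-u_n^+)+B(u_n,u_n-u_n^+),\phi\rangle\,\ud s\\
&\qquad+\int_{\kappa(t)}^t\langle\cA u_n+B(u_n)-f,\phi\rangle\,\ud s
-\bigl(M_n(t)-M_n(\kappa(t)),\phi\bigr).
\end{align*}
The first term tends to $0$. By \eqref{eq:local}, the second is at most
$C_\phi(1+\|u_n\|_{L^2(H)})\|u_n-u_n(\cdot-\tau)\|_{L^2(H)}$ in absolute
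value. The third has $L^1$ norm at most $C_\phi\tau(1+\|u_n\|_X^2)$. The
fourth has second moment at most $C_\phi\tau$ for every $t$. The claim follows
from Lemma~\ref{lem:est}.
\end{proof}

\subsection{Tightness}

For $x\in X$ put
\[
N(x)=\|x\|_X+\|x\|_{L^\infty(H)}
+\sum_{m\ge1}2^{m/8}\|x-S_mx\|_{L^2(H)}\in[0,\infty].
\]
This function is convex and lower semicontinuous on $X$, hence weakly lower
semicontinuous. We attach to each path a bound for $N$, so that weak
convergence becomes metrisable. With an orthonormal basis $(e_k)$ of $X$, let
\[
Z=\{z=(x,r)\in X\times\R_+:N(x)\le r\},\qquad
\rho(z,z')=|r-r'|+\sum_{k\ge1}2^{-k}|(x-x',e_k)_X| .
\]
Since $\|x\|_X\le r$, convergence $z_k\to z$ in the metric $\rho$ means
exactly that $r_k\to r$ and $x_k\rightharpoonup x$ in $X$. The sets
$Z_R=\{z\in Z:r\le R\}$ are therefore compact. Every Cauchy sequence lies in
one of them, so $Z$ is a Polish space.

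\begin{lemma}\label{lem:tight}
The laws of $z_n=(u_n,N(u_n))$ are tight on $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, the Minkowski inequality and \eqref{eq:trans}, we have
$\E\|u_n-S_mu_n\|_{L^2(H)}\le C2^{-m/4}$. Together with \eqref{eq:energy} this
gives $\E N(u_n)\le C$. So $z_n\in Z$ almost surely, and
$\PP(z_n\notin Z_R)\le C/R$.
\end{proof}

\begin{lemma}\label{lem:cont}
For $\phi\in\cV$, the maps $z\mapsto\Lambda_\phi(x)\in L^1$ and
$z\mapsto G_\phi(x)\in\cL$ are continuous on $Z$.
\end{lemma}

\begin{proof}
It is enough to prove continuity on each $Z_R$. Let $O$ be a ball containing
the support of $\phi$. If $x,x'\in X$ have norm at most $R$, then by
\eqref{eq:local} and (F1)
\begin{align}
\|\Lambda_\phi(x)-\Lambda_\phi(x')\|_{L^1}
&\le C_\phi(1+R)\|x-x'\|_{L^2(0,T;L^2(O))},\label{eq:lip}\\
\|G_\phi(x)-G_\phi(x')\|_{\cL}&\le C_\phi\|x-x'\|_{L^2(H)}.\notag
\end{align}
On $Z_R$ we have $\|x-S_mx\|_{L^2(H)}\le2^{-m/8}R$. So our two maps are the
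uniform limits on $Z_R$ of $z\mapsto\Lambda_\phi(S_mx)$ and
$z\mapsto G_\phi(S_mx)$.

Fix $m$ and let $z_k\to z$ in $Z_R$. On each of the $2^m$ cells of the grid,
the constant value of $S_mx_k$ converges weakly in $V$ to that of $S_mx$.
Applying (F2) on each cell gives $G_\phi(S_mx_k)\to G_\phi(S_mx)$. By the
Rellich theorem these values converge strongly in $L^2(O)$, and
\eqref{eq:lip} gives $\Lambda_\phi(S_mx_k)\to\Lambda_\phi(S_mx)$. Thus both
maps are uniform limits of continuous maps.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

\subsection{The new probability space}

Apply Lemma~\ref{lem:stable} to $(z_n)$, and from now on let $n$ run along the
resulting subsequence. We obtain a probability $\Pb$ on $\Ob=\Omega\times Z$,
whose points we write as $(\omega,z)=(\omega,x,r)$. We regard $\eta$ as a
function on $\Ob$. Its law is unchanged, since the first marginal of $\Pb$ is
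$\PP$. The laws of $z_n$ converge weakly to the second marginal, and
$z\mapsto\|x\|_X^2$ is lower semicontinuous. Hence \eqref{eq:energy} gives
\begin{equation}\label{eq:moment}
\Eb\|x\|_X^2<\infty .
\end{equation}
Let $\cZ_t$ be the $\sigma$-field on $Z$ generated by the map
$z\mapsto x\one_{[0,t]}\in X$, and let $(\overline{\cF}_t)$ be the usual
augmentation of $(\cF_t\otimes\cZ_t)$ under $\Pb$.

\begin{lemma}\label{lem:poisson}
Under $\Pb$, the random measure $\eta$ is Poisson with respect to
$(\overline{\cF}_t)$.
\end{lemma}

\begin{proof}
Let $A\in\cF_t$ and $A'\in\cN_t$. Let $\gamma(z)$ be a bounded continuous
function of finitely many of the numbers $(x\one_{[0,t]},e_k)_X$. Such
functions are continuous on $Z$, are stable under products, and generate
$\cZ_t$. Since $u_n$ is adapted, $\gamma(z_n)$ is $\cF_t$-measurable, and so
\[
\E[\one_{A'}\one_A\gamma(z_n)]=\PP(A')\,\E[\one_A\gamma(z_n)].
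\]
By \eqref{eq:stable}, $\Eb[\one_{A'}\one_A\gamma]=\PP(A')\,\Eb[\one_A\gamma]$.
The monotone class theorem shows that $\cN_t$ is independent of
$\cF_t\otimes\cZ_t$. Adaptedness is clear, and both properties pass to the
augmentation.
\end{proof}

The step processes $S_mx$ are predictable. We represent $x$ by the predictable
process that equals $\lim_mS_mx(t)$ where this limit exists in $V$, and equals
$0$ elsewhere. For every $z$ this is a representative of the class $x\in X$.
By (F1) and \eqref{eq:moment},
\[
M(t)=\int_0^t\int_YF(s,x(s),y)\,\tilde\eta(\ud s,\ud y)
\]
is a square integrable c\`adl\`ag $H$-valued martingale on $\Ob$, and
$(M,\phi)=I(G_\phi(x))$.

\subsection{Identification of the limit}

\begin{lemma}\label{lem:ident}
For every $\phi\in\cV$ we have $\Lambda_\phi(x)=I(G_\phi(x))$ in $L^1$,
$\Pb$-almost surely.
\end{lemma}

\begin{proof}
By (P), the space $L^2(\nu)$ is separable, so it has a finite or countable
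orthonormal basis $(\psi_i)$ of simple functions. Let $\Pi_m$ be the
orthogonal projection onto the span of the $\psi_i$ with $i\le m$. The
contractions $K_m=\Pi_mS_m$ of $\cL=L^2(0,T;L^2(\nu))$ converge strongly to
the identity. With $\delta=2^{-m}T$ we have
\[
K_mG_\phi(x)(t,y)=\sum_{j<2^m}\sum_{i\le m}
c_{ij}(z)\,\one_{(j\delta,(j+1)\delta]}(t)\,\psi_i(y).
\]
Each $c_{ij}$ is continuous on $Z$ by Lemma~\ref{lem:cont}. It is
$\cZ_{j\delta}$-measurable, because by (F1) it is a norm continuous function
of $x\one_{[0,j\delta]}$. Define
\[
I_m(\omega,z)(t)=\sum_{j<2^m}\sum_{i\le m}c_{ij}(z)
\int_0^t\int_Y\one_{(j\delta,(j+1)\delta]}(s)\,\psi_i(y)\,
\tilde\eta(\omega;\ud s,\ud y).
\]
The integrals here are finite linear combinations of values of
$\tilde\eta(\omega)$ and do not involve $z$; we set $I_m=0$ for $\omega$ in
the null set where one of these values is infinite. Thus
\[
\Phi_m(\omega,z)=1\wedge\|\Lambda_\phi(x)-I_m(\omega,z)\|_{L^1}
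\]
is measurable in $\omega$ and continuous in $z$, so \eqref{eq:stable} applies
to it. By the formula for the integral of an elementary predictable process,
$I_m=I(K_mG_\phi(x))$ on $\Ob$ and $I_m(\cdot,z_n)=I(K_mG_\phi(u_n))$ on
$\Omega$.

Fix $\eps>0$. The set
$\Gamma_m=\{z\in Z:\|G_\phi(x)-K_mG_\phi(x)\|_\cL\ge\eps\}$ is closed by
Lemma~\ref{lem:cont}. We apply \eqref{eq:small} to the integrand
$G_\phi-K_mG_\phi$, first on $\Ob$ and then on $\Omega$:
\begin{align*}
\Eb\bigl[1\wedge\|\Lambda_\phi(x)-I(G_\phi(x))\|_{L^1}\bigr]
&\le\Eb\Phi_m+T\eps+\Pb(z\in\Gamma_m),\\
\E\Phi_m(\cdot,z_n)
&\le\E\bigl[1\wedge\|\Lambda_\phi(u_n)-I(G_\phi(u_n))\|_{L^1}\bigr]
+T\eps+\PP(z_n\in\Gamma_m).
\end{align*}
Let $n\to\infty$ in the second line. By \eqref{eq:stable},
Lemma~\ref{lem:cons} and the portmanteau theorem, we get
$\Eb\Phi_m\le T\eps+\Pb(z\in\Gamma_m)$. So the left-hand side of the first
line is at most $2T\eps+2\Pb(z\in\Gamma_m)$. Since $K_mG_\phi(x)\to G_\phi(x)$
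for every $z$, we have $\Pb(z\in\Gamma_m)\to0$. Letting $m\to\infty$ and then
$\eps\to0$ proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:B}, $f-\cA x-B(x)\in L^1(V')$. Hence
\begin{equation}\label{eq:u}
u(t)=u_0+\int_0^t\bigl(f(s)-\cA x(s)-B(x(s))\bigr)\,\ud s+M(t)
\end{equation}
defines an adapted c\`adl\`ag $V'$-valued process on $\Ob$. Apply
Lemma~\ref{lem:ident} to a countable subset of $\cV$ that is dense in $V$. It
shows that, outside a $\Pb$-null set, $u(t)=x(t)$ for almost every $t$. On
that null set we redefine $u$ to be $0$.

Consider a point outside the null set. Then $u\in L^2(V)$, and $|u(t)|\le r$
for almost every $t$, because $N(x)\le r$. The closed ball of radius $r$ in
$H$ is weakly compact, hence closed in $V'$. As $u$ is c\`adl\`ag in $V'$,
this ball contains $u(t)$ for all $t<T$ and $u(t-)$ for all $t\le T$. Also
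$u(T)=u(T-)+M(T)-M(T-)\in H$. A bounded sequence in $H$ that converges in $V'$
converges weakly in $H$, so the path $u$ is c\`adl\`ag for the weak topology
of $H$.

The variables $(u(t),v)$, $v\in V$, are $\overline{\cF}_t$-measurable. Hence
$u$ is adapted, and $u(\cdot-)$ is predictable, as $H$-valued processes.
Finally, $u(s-)=u(s)=x(s)$ for almost every $s$, almost surely. We may
therefore replace $x(s)$ by $u(s)$ in the Lebesgue integral in \eqref{eq:u},
and by $u(s-)$ in the definition of $M$. Pairing with $v\in V$ gives
\eqref{eq:sol}, outside a null set that depends on neither $t$ nor $v$. By
Lemma~\ref{lem:poisson}, the space $(\Ob,\Pb)$ with the filtration
$(\overline{\cF}_t)$, the random measure $\eta$ and the process $u$ form a
martingale solution. The moment bound is \eqref{eq:moment}.
\end{proof}

\end{document}
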